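\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[On the Number of Cuts in Partitions with Prescribed Measures]{On the Number of Cuts in Partitions with Prescribed Vector Measures and Purification of Transition Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let an interval carry $m$ finite atomless measures. By the Dvoretzky-Wald-Wolfowitz purification theorem, it can be divided into $k$ parts, each of which receives a prescribed fraction of all the measures. We study how many cuts such a division requires. For equal fractions, Alon's necklace theorem gives the sharp answer $m(k-1)$. For arbitrary fractions, the Stromquist-Woodall theorem gives the upper bound $2(m-1)(k-1)$. We prove that this bound is asymptotically optimal for every $k$: some fractions and measures require $2(m-2)(k-1)+2$ cuts. The same construction shows that an envy-free division with unequal entitlements may require a quadratic number of cuts. For two parts and a fraction with denominator $q$, we show that the answer is $2m(1-1/q)+O(1)$, as conjectured by Goldberg and Li.
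\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $X=[0,1)$, and let $\mu=(\mu_1,\dots,\mu_m)$ be a vector of finite atomless Borel measures on $X$. Lyapunov's theorem \cite{Ly} states that the values of $\mu$ form a convex compact set. Dvoretzky, Wald and Wolfowitz \cite{DWW} extended it from sets to partitions. They proved that every transition probability $\pi$ from $X$ to a finite set $A$ can be purified, which means that there is a measurable partition $\{Z^a:a\in A\}$ of $X$ with
\begin{equation}\label{eq:pur}
\mu(Z^a)=p^a,\qquad\text{where } p^a=\int_X\pi(a|x)\,\mu(dx),\quad a\in A.
\end{equation}

Dai and Feinberg \cite{DF1} asked which vectors $p^a$ can be obtained from a partition, and answered this question for $m=2$. They build the partition by removing subsets with minimal ranges one after another. If $d\mu_2/d\mu_1$ is strictly increasing, each of these subsets is an interval in what remains of $X$, so that $k$ parts are obtained with at most $2(k-1)$ cuts. For $m>2$ their criterion is no longer sufficient \cite{DF2}.

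One family of vectors can be obtained in every dimension, namely $p^a=w_a\mu(X)$, where the weights $w_a$ are positive and add up to one. It corresponds to the constant transition probability $\pi(a|x)=w_a$. In this paper we study how complicated the partition has to be in this case. In other words, how many times must a pure strategy switch between $k$ actions in order to imitate a fixed lottery? In the theory of fair division this is the problem of consensus division.

For equal weights the answer is $m(k-1)$. This was proved by Hobby and Rice \cite{HR} for $k=2$ and by Alon \cite{Al} for all $k$. For arbitrary weights, Stromquist and Woodall \cite{SW} proved that $2(m-1)$ cuts suffice when $k=2$ and $m\ge2$, and that this number cannot be reduced in general. Removing the parts one at a time then gives the upper bound $2(m-1)(k-1)$. The standard examples, which consist of measures with disjoint supports, force only about $mk$ cuts. In these examples all the small parts lie next to each other and share their endpoints. Thus, for many parts, the upper and lower bounds differ by a factor of two, and to our knowledge it has remained open whether Alon's bound essentially survives for unequal weights.

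We show that it does not. For all $m\ge3$ and $k\ge2$ there are weights and measures that require $2(m-2)(k-1)+2$ cuts. Hence, removing the parts one at a time is optimal up to the factor $(m-1)/(m-2)$, uniformly in $k$. The first level of our construction uses separated pieces, as do the examples in \cite{SW,SH}. The new ingredient is a nesting of $k-1$ scales which forces different parts to visit different places, although all parts are subject to the same $m$ measures.

The construction also applies to envy-free division among $k$ agents. With equal entitlements, $k-1$ cuts suffice \cite{St}. With unequal entitlements, the weaker requirement of proportionality can be met with a linear number of cuts; see Segal-Halevi \cite{SH} and Crew, Narayanan and Spirkl \cite{CNS}. We show that envy-freeness with unequal entitlements requires a number of cuts of order $k^2$.

Finally, we consider two parts with weights $p/q$ and $1-p/q$. Goldberg and Li \cite{GL} showed that about $2m(1-1/q)$ cuts may be needed. They proved a matching upper bound for a special family of fractions and conjectured it for all fractions. We prove this conjecture.

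The results are stated in Section~\ref{s2}. Section~\ref{s3} contains the construction and the lower bound for $k$ parts, and Section~\ref{s4} applies it to envy-free partitions. Sections~\ref{s5} and~\ref{s6} treat two parts.

\section{Main results}\label{s2}

All intervals are of the form $[x,y)$. We write $|Z|$ for the Lebesgue measure of $Z$ and $\|\cdot\|$ for the Euclidean norm. A weight vector is a vector $w=(w_0,\dots,w_{k-1})$ with positive coordinates whose sum is one.

\begin{definition}\label{def:N}
(a) A finite partition of $X$ is called \emph{simple} if each of its parts is a finite union of intervals. A \emph{cut} of a simple partition is a point of $(0,1)$ at which the part changes.

(b) For a weight vector $w$, let $N(m,w)$ be the least number $N$ with the following property. For every $m$-dimensional finite atomless vector measure $\mu$ on $X$, there is a simple partition $\{Z^0,\dots,Z^{k-1}\}$ with at most $N$ cuts such that
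\begin{equation}\label{eq:cons}
\mu(Z^a)=w_a\mu(X),\qquad a=0,\dots,k-1.
\end{equation}
\end{definition}

It is sometimes convenient to identify $X$ with the circle $\mathbb R/\mathbb Z$. An \emph{arc} is the image in $X$ of an interval $[x,y)$ with $0\le y-x<1$. The theorem of Stromquist and Woodall \cite{SW} states that, for $m\ge2$ and $0<\alpha<1$, there is a union $Z$ of at most $m-1$ arcs with $\mu(Z)=\alpha\mu(X)$. We may remove such a set, place the remaining intervals end to end, and repeat. Each step adds at most $2(m-1)$ cuts, and therefore
\begin{equation}\label{eq:SW}
N(m,w)\le 2(m-1)(k-1),\qquad m\ge2.
\end{equation}
For $m=2$ this coincides with Alon's sharp bound for equal weights. The main result of the paper concerns $m\ge3$.

\begin{theorem}\label{thm1}
Let $m\ge3$ and $k\ge2$. There exist probability measures $\mu_1,\dots,\mu_m$, whose densities are step functions with values in $[\frac12,\frac32]$, and a nonempty open set of weight vectors $w$, such that every simple partition satisfying \eqref{eq:cons} has at least $2(m-2)(k-1)+2$ cuts. Consequently,
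\[
2(m-2)(k-1)+2\ \le\ \max_w N(m,w)\ \le\ 2(m-1)(k-1).
\]
\end{theorem}

The two bounds coincide for $k=2$ and differ by $2(k-2)$ in general. We do not determine the exact value for $k\ge3$. The weights in Theorem~\ref{thm1} depend on $m$, but the constant $2$ is also approached with weights that do not.

\begin{corollary}\label{cor1}
For each $k\ge2$ and $\varepsilon>0$ there is a nonempty open set of weight vectors $w$ such that $N(m,w)\ge(2-\varepsilon)m(k-1)$ for all sufficiently large $m$.
\end{corollary}

Now suppose that each of $k$ agents has an atomless probability measure $\mu_a$ and an entitlement $w_a$. A partition is called \emph{envy-free} if
\begin{equation}\label{eq:ef}
\frac{\mu_a(Z^a)}{w_a}\ge\frac{\mu_a(Z^b)}{w_b}\qquad\text{for all }a,b.
\end{equation}
Every partition satisfying \eqref{eq:cons} is envy-free, so $2(k-1)^2$ cuts suffice by \eqref{eq:SW}. The next theorem shows that this order cannot be improved.

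\begin{theorem}\label{thm2}
For each $k\ge4$ there exist $k$ atomless probability measures and a weight vector for which every simple envy-free partition has more than $(k-2)^2/2$ cuts.
\end{theorem}

For two parts, the answer can be given for each weight separately. Let $s(m,\alpha)$ be the least $s$ such that every $m$-dimensional finite atomless vector measure $\mu$ takes the value $\alpha\mu(X)$ on a union of at most $s$ arcs. It is shown in \cite{SW} that $s(m,\alpha)=m-1$ if $\alpha$ is irrational or has denominator at least $m$.

\begin{theorem}\label{thm3}
Let $m\ge2$, and let $\alpha=p/q\in(0,1)$ be a fraction in lowest terms. Then
\begin{equation}\label{eq:arcs}
(m-1)\Bigl(1-\frac1q\Bigr)\ \le\ s(m,\alpha)\ \le\ (m-1)\Bigl(1-\frac1q\Bigr)+1.
\end{equation}
In particular, $s(m,\alpha)=m-\lceil (m-1)/q\rceil$ whenever $q$ does not divide $m-1$.
\end{theorem}

A union of $s$ arcs gives at most $2s$ cuts. Conversely, a proper subset of $X$ obtained with $N$ cuts is a union of at most $(N+1)/2$ arcs. Therefore $N(m,(\alpha,1-\alpha))$ differs from $2m(1-1/q)$ by at most $3$, which proves the conjecture of Goldberg and Li \cite{GL}. The lower bound in \eqref{eq:arcs} is theirs up to an additive constant.

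\section{Vector measures that require many cuts}\label{s3}

In this section we prove Theorem~\ref{thm1} and Corollary~\ref{cor1}. Fix integers $r\ge2$ and $n\ge1$, and let
\[
K=2(r-1)n+2.
\]
Later we take $r=m-1$ and $n=k-1$.

We first describe the idea. We construct a step function $h:X\to\mathbb R^r$ with mean zero, and require each part to have the prescribed length and zero integral of $h$. The origin must then lie in the convex hull of the values that $h$ takes on the part. The function is built in $n$ levels. At each level, one of its values is replaced by a rapid oscillation involving $r$ new values, none of which can be omitted if the origin is to stay in the convex hull. A part whose length matches level $a$ does not feel the finer levels, so it has to visit all $r$ new values of level $a$. Each visit costs two cuts, and only one of the $r$ values is refined further.

The following lemma supplies the new values.

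\begin{lemma}\label{lem:hull}
Let $C\subset\mathbb R^r$ be a nonempty finite set with $0\notin\conv C$, and let $z\in\mathbb R^r$. There exist $u_1,\dots,u_r\in\mathbb R^r$ such that $\frac1r\sum_j u_j=z$ and
\[
0\notin\conv\bigl(C\cup\{u_j:j\ne i\}\bigr),\qquad i=1,\dots,r.
\]
\end{lemma}

\begin{proof}
Let $\phi$ be a linear functional that is positive on $C$. Choose a basis $e_1,\dots,e_{r-1}$ of $\ker\phi$, and let $e_r=-(e_1+\dots+e_{r-1})$. Any $r-1$ of these vectors are linearly independent. Hence, for each $i$ there is a linear functional $\phi_i$ with $\phi_i(e_j)=1$ for all $j\ne i$. Adding a large multiple of $\phi$ to $\phi_i$ does not change these values and makes $\phi_i$ positive on $C$.

Put $u_j=z+te_j$, where $t>\max_i|\phi_i(z)|$. The mean of these vectors is $z$, and $\phi_i(u_j)=\phi_i(z)+t>0$ for $j\neq i$. Thus $\phi_i$ is positive on $C\cup\{u_j:j\ne i\}$.
\end{proof}

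We now choose the values of $h$. Fix a vector $v\ne0$, and set $C_0=\{v\}$ and $u^0_r=0$. For $a=1,\dots,n$, apply Lemma~\ref{lem:hull} with $C=C_{a-1}$ and $z=2u^{a-1}_r-v$, and denote the resulting vectors by $u^a_1,\dots,u^a_r$. Define
\[
D^a_i=C_{a-1}\cup\{u^a_j:j\ne i\},\qquad C_a=D^a_r.
\]
Since $0\notin\conv C_a$, the procedure can be continued. By the choice of $z$,
\begin{equation}\label{eq:mean}
\frac12\,v+\frac1{2r}\sum_{j=1}^r u^a_j=u^{a-1}_r .
\end{equation}
Let $H$ be the largest norm of the vectors $v$ and $u^a_j$, and choose $\gamma>0$ such that
\begin{equation}\label{eq:gamma}
\|y\|\ge2\gamma\qquad\text{for all } y\in\conv D^a_i,\quad a=1,\dots,n,\quad i=1,\dots,r.
\end{equation}
The constants $K$, $H$ and $\gamma$ are now fixed. They do not depend on the lengths chosen below.

Next we arrange these values on $X$. Let $L\ge1$ be an integer. Put $h_0=0$, and call $X$ the \emph{active cell} of level $0$. For $a=1,\dots,n$ we proceed as follows.

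Divide all active cells of level $a-1$ into intervals of a common length $b_a$, called the \emph{blocks} of level $a$. Divide each block into $r$ equal intervals, called \emph{sections} of level $a$ and types $1,\dots,r$. The middle half of a section is called a \emph{cell}, of the same level and type, and the two outer quarters are called its \emph{margins}. Each margin has length
\[
\beta_a=\frac{b_a}{4r}.
\]
The cells of type $r$ are the active cells of level $a$. Define
\[
h_a=\begin{cases}
u^a_j&\text{on the cells of level $a$ and type $j$},\\
v&\text{on the margins of level $a$},\\
h_{a-1}&\text{outside the blocks of level $a$}.
\end{cases}
\]
We take $b_1=1/L$ and, for $1\le a<n$, choose $b_{a+1}$ so small that
\begin{equation}\label{eq:scale}
16KHb_{a+1}<\gamma\beta_a .
\end{equation}
Finally, let $h=h_n$. Note that $\|h_a\|\le H$ for all $a$. Also $\beta_1\le1/8$ and $b_{a+1}\le b_a/4$, so that
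\begin{equation}\label{eq:sum}
\beta_1+\dots+\beta_n<1/6 .
\end{equation}

\begin{lemma}\label{lem:h}
The functions $h_a$ have the following properties:

(a) for $1\le a\le n$ and $1\le i\le r$, all values of $h_a$ outside the cells of level $a$ and type $i$ belong to $D^a_i$;

(b) $\int_Xh\,dx=0$ and, for $0\le a<n$ and every interval $I\subseteq X$,
\[
\Bigl\|\int_I(h-h_a)\,dx\Bigr\|\le4Hb_{a+1}.
\]
\end{lemma}

\begin{proof}
For (a), observe that $h_{a-1}$ takes values in $C_{a-1}$ outside the active cells of level $a-1$. This is vacuous for $a=1$, and for $a>1$ it is statement (a) for level $a-1$ and $i=r$. Since $v\in C_{a-1}$, statement (a) for level $a$ follows from the definition of $h_a$.

For (b), let $1\le c\le n$. The function $h_{c-1}$ equals $u^{c-1}_r$ on the blocks of level $c$. By \eqref{eq:mean}, $h_c-h_{c-1}$ has zero integral over each of these blocks, and it vanishes outside them. If $c>a$, every block of level $c$ lies in a block of level $a+1$. Therefore $h-h_a$ has zero integral over each block of level $a+1$ and vanishes outside these blocks. For $a=0$ this gives $\int_Xh\,dx=0$. At most two blocks of level $a+1$ meet $I$ without being contained in it, and $\|h-h_a\|\le2H$. This gives the inequality.
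\end{proof}

The next proposition is the key step. It allows an error in the equations, which will be needed in Section~\ref{s4}.

\begin{proposition}\label{pro:main}
Suppose that a simple partition of $X$ has, possibly among other parts, parts $Z^1,\dots,Z^n$ such that
\begin{equation}\label{eq:hyp}
\frac{\beta_a}4\le|Z^a|<\beta_a,\qquad \Bigl\|\int_{Z^a}h\,dx\Bigr\|\le\gamma|Z^a|,\qquad a=1,\dots,n.
\end{equation}
Then the partition has at least $K$ cuts.
\end{proposition}

\begin{proof}
Assume that it has fewer than $K$ cuts. Then each part is a disjoint union of at most $K$ intervals. For $a<n$, Lemma~\ref{lem:h}(b), \eqref{eq:scale} and \eqref{eq:hyp} imply
\[
\Bigl\|\int_{Z^a}h_a\,dx\Bigr\|\le\gamma|Z^a|+4KHb_{a+1}<\gamma|Z^a|+\frac{\gamma\beta_a}4\le2\gamma|Z^a|.
\]
Thus the mean value of $h_a$ over $Z^a$ has norm less than $2\gamma$. This is also true for $a=n$, because $h_n=h$. By \eqref{eq:gamma}, this mean value belongs to none of the sets $\conv D^a_i$. By Lemma~\ref{lem:h}(a), the part $Z^a$ therefore meets a cell of level $a$ and type $i$, for every $i=1,\dots,r$. Choose one such cell, and let $S^a_i$ be the section containing it.

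Since $|Z^a|<\beta_a$, each of the two margins of $S^a_i$ contains a point outside $Z^a$. The cell between them contains a point of $Z^a$. Hence there are at least two cuts in the interior of $S^a_i$.

Consider the sections $S^a_i$ with $1\le a\le n$ and $i<r$, together with $S^n_r$. There are $(r-1)n+1$ of them, and they are pairwise disjoint. Indeed, sections of the same level and different types are disjoint. Moreover, every section of a level greater than $a$ lies in a cell of level $a$ and type $r$, and so it does not meet $S^a_i$ for $i<r$. Thus the partition has at least $2(r-1)n+2=K$ cuts, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Take $r=m-1$, $n=k-1$ and $L=1$, so that $K=2(m-2)(k-1)+2$. Let $h^{(1)},\dots,h^{(r)}$ be the coordinates of $h$, and define
\[
\mu_i(dx)=\Bigl(1+\frac{h^{(i)}(x)}{2H}\Bigr)dx,\quad i=1,\dots,r,\qquad \mu_m(dx)=dx.
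\]
By Lemma~\ref{lem:h}(b) these are probability measures, and their densities lie in $[\frac12,\frac32]$. Consider the weight vectors with
\[
\beta_a/4<w_a<\beta_a,\quad a=1,\dots,n,\qquad w_0=1-w_1-\dots-w_n .
\]
In view of \eqref{eq:sum}, they form a nonempty open set. For these measures, \eqref{eq:cons} says that $|Z^a|=w_a$ and $\int_{Z^a}h\,dx=0$ for all $a$. Hence \eqref{eq:hyp} holds, and Proposition~\ref{pro:main} gives at least $K$ cuts. The upper bound is \eqref{eq:SW}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
Choose $m_0\ge3$ with $2(m_0-2)/m_0>2-\varepsilon$, and take the measures and weights given by Theorem~\ref{thm1} for $m_0$. For $m\ge m_0$, place $\lfloor m/m_0\rfloor$ rescaled copies of this $m_0$-tuple of measures on disjoint subintervals of $X$. Repeat one of the measures as necessary to obtain $m$ measures. A simple partition satisfying \eqref{eq:cons} has at least $2(m_0-2)(k-1)$ cuts in the interior of each subinterval. For large $m$, the total exceeds $(2-\varepsilon)m(k-1)$.
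\end{proof}

\section{Counterexample for envy-free partitions}\label{s4}

In this section we use two groups of agents. The measures of the agents with large entitlements oscillate so quickly that, with few cuts, none of these agents can receive noticeably more than her entitlement. Their envy then forces the small parts to satisfy \eqref{eq:hyp}.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $n=\lfloor(k-2)/2\rfloor$ and $r=k-n-1$. Then $n\ge1$, $r\ge2$, and
\[
K=2\lfloor (k-2)^2/4\rfloor+2>(k-2)^2/2 .
\]
Set $\delta=2K/L$ and $\eta=2(r+1)^2\delta$. Since $K$, $H$ and $\gamma$ do not depend on $L$, we can choose $L$ so large that
\begin{equation}\label{eq:eta}
\eta\le1,\qquad 2Hr\eta\le\gamma .
\end{equation}
Let $h$ be the function constructed in Section~\ref{s3} for these $r$, $n$ and $L$.

Let $\lambda_0,\dots,\lambda_r\in\mathbb R^r$ be the vertices of a regular simplex centered at the origin, with $\|\lambda_i\|=1/(2H)$. The inradius of this simplex is $1/(2Hr)$, and therefore
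\begin{equation}\label{eq:inr}
\|y\|\le2Hr\max_i\langle\lambda_i,y\rangle,\qquad y\in\mathbb R^r .
\end{equation}
There are $n$ small agents, $a=1,\dots,n$. Each has Lebesgue measure and the entitlement $w_a=\beta_a/4$. There are $r+1$ large agents, $i=0,\dots,r$. They have the probability measures
\[
\nu_i(dx)=\bigl(1+\langle\lambda_i,h(x)\rangle\bigr)dx
\]
and the common entitlement $\bar w=(1-\sum_aw_a)/(r+1)$. By \eqref{eq:sum}, $\bar w\ge1/(2(r+1))$. Note that the average of the measures $\nu_i$ is Lebesgue measure.

Assume that there is a simple envy-free partition with fewer than $K$ cuts. Let $Z^a$ be the parts of the small agents and $Y^i$ the parts of the large agents. Multiplying \eqref{eq:ef} by $w_b$ and summing over $b$, we see that each agent receives at least her entitlement:
\[
|Z^a|\ge w_a,\qquad \nu_i(Y^i)\ge\bar w .
\]
Each $Y^i$ is a disjoint union of at most $K$ intervals. Lemma~\ref{lem:h}(b) with $a=0$ gives
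\[
\bigl|\nu_i(Y^i)-|Y^i|\bigr|\le\frac1{2H}\cdot K\cdot\frac{4H}L=\delta .
\]
Thus $|Y^i|\ge\bar w-\delta$ for all $i$. The lengths of all parts add up to one, and so do the entitlements. Hence $|Y^i|\le\bar w+r\delta$, and
\[
\nu_i(Y^i)\le\bar w+(r+1)\delta\le(1+\eta)\bar w .
\]
Since the large agents do not envy the small ones,
\begin{equation}\label{eq:small}
\nu_i(Z^a)\le(1+\eta)w_a\qquad\text{for all }i\text{ and }a .
\end{equation}

Averaging \eqref{eq:small} over $i$ gives $|Z^a|\le2w_a$. Thus $\beta_a/4\le|Z^a|<\beta_a$. In addition,
\[
\Bigl\langle\lambda_i,\int_{Z^a}h\,dx\Bigr\rangle=\nu_i(Z^a)-|Z^a|\le\eta w_a\le\eta|Z^a|
\]
for all $i$. By \eqref{eq:inr} and \eqref{eq:eta}, $\|\int_{Z^a}h\,dx\|\le\gamma|Z^a|$. So \eqref{eq:hyp} holds, and Proposition~\ref{pro:main} shows that there are at least $K$ cuts. This contradiction proves the theorem.
\end{proof}

\section{Construction of sets with few arcs}\label{s5}

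For $\alpha=1/q$, a set with few arcs is obtained by splitting $X$ into $q$ equal parts by Alon's theorem and taking the part with the fewest arcs. For $\alpha=p/q$, a union of $p$ such parts may have too many arcs. Instead, we split a $p$-fold cover of the circle among $q$ recipients. A recipient may then get the same point more than once, and we resolve these collisions by a rule that creates no additional arcs. We carry this out for one prime factor of $q$ at a time.

Let $\ell$ be a prime. The rule is the circular form of the parking rule of Konheim and Weiss \cite{KW}. Let $M$ be a multiset of at most $\ell$ elements of $\mathbb Z_\ell$. List its elements in some order, and let each element $j$ in turn occupy the first free place among $j,j+1,j+2,\dots$ in $\mathbb Z_\ell$. Denote the set of occupied places by $\Pi(M)$. The following properties are well known.

\begin{lemma}\label{lem:park}
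The set $\Pi(M)$ does not depend on the order of the list. It has as many elements as $M$, it satisfies $\Pi(M+1)=\Pi(M)+1$, and $\Pi(M)\subseteq\Pi(M')$ whenever $M\subseteq M'$.
\end{lemma}

\begin{proof}
Consider two consecutive elements of the list, and let $i$ and $j$ be the places that each of them would take if it came first. If $i\ne j$, they occupy $i$ and $j$ in either order. If $i=j$, they occupy $i$ and the next free place after $i$ in either order. So the order is irrelevant. The inclusion follows by listing the elements of $M$ first, and the other two properties are clear.
\end{proof}

We also use the topological fact on which Alon's proof rests; see B\'ar\'any, Shlosman and Sz\H ucs \cite{BSS} and Matou\v sek \cite[Chapter~6]{Ma}. Let $N=m(\ell-1)$, and let $E$ be the $(N+1)$-fold join of $\mathbb Z_\ell$. Its points are the formal combinations $e=t_0c_0\oplus\dots\oplus t_Nc_N$, where $t_i\ge0$, $\sum t_i=1$, and $c_i\in\mathbb Z_\ell$ is disregarded when $t_i=0$. Let $e+1$ be obtained by adding $1$ to all $c_i$.

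\begin{proposition}\label{pro:BU}
Let $F_j:E\to\mathbb R^m$, $j\in\mathbb Z_\ell$, be continuous maps with $F_{j+1}(e+1)=F_j(e)$ for all $j$ and $e$. Then all the maps $F_j$ take the same value at some point of $E$.
\end{proposition}

\begin{lemma}\label{lem:step}
Let $\mu$ be an $m$-dimensional finite atomless vector measure with $\mu(X)\ne0$. Let $S$ be a union of $s\ge1$ disjoint, possibly empty, arcs, and let $\mu(S)=\alpha\mu(X)$, where $0\le\alpha<1$. For every prime $\ell$ and every $d\in\{0,\dots,\ell-1\}$ there is a union $Z$ of at most $m-(m-s)/\ell$ disjoint arcs such that
\[
\mu(Z)=\frac{d+\alpha}{\ell}\,\mu(X).
\]
\end{lemma}

\begin{proof}
Let the arcs of $S$ be the images of the intervals $[x_i,y_i)$, $i=1,\dots,s$. Place the intervals
\[
[x_1,y_1+d),\quad [x_2,y_2),\quad\dots,\quad[x_s,y_s)
\]
end to end to form an interval $T$. Let $\sigma:T\to X$ be the map given by reduction modulo one on each of them. A point $x\in X$ has exactly $d+\mathbf 1_S(x)\le\ell$ preimages.

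A point $e\in E$ divides $T$ into consecutive intervals of lengths $t_i|T|$ and gives them the colors $c_i$. Let $M_e(x)$ be the multiset of the colors of the preimages of $x$, and define
\[
Z_j(e)=\{x\in X: j\in\Pi(M_e(x))\},\qquad F_j(e)=\mu(Z_j(e)),\qquad j\in\mathbb Z_\ell .
\]
If $e'\to e$, then $M_{e'}$ and $M_e$ agree outside a bounded number of arcs whose lengths tend to zero. Since $\mu$ is atomless, the maps $F_j$ are continuous. By Lemma~\ref{lem:park}, $F_{j+1}(e+1)=F_j(e)$, and each point $x$ belongs to exactly $d+\mathbf 1_S(x)$ of the sets $Z_j(e)$. Thus $\sum_jF_j(e)=(d+\alpha)\mu(X)$. By Proposition~\ref{pro:BU}, there is $e\in E$ with
\[
\mu(Z_j(e))=\frac{d+\alpha}\ell\,\mu(X)\qquad\text{for all } j\in\mathbb Z_\ell .
\]
Since $d+\alpha<\ell$, none of the sets $Z_j(e)$ is the whole circle.

It remains to count the arcs. The $N$ division points cut the $s$ original intervals into at most $s+N$ nonempty pieces, each of a single color. Fix $x\in X$. Let $M_+$ be the multiset of the colors of those pieces whose left endpoints are mapped to $x$. Let $M_0$ be the multiset of the colors of the remaining preimages of $x$. Then $M_e(x)$ is the sum of $M_0$ and $M_+$, while $M_e(y)\supseteq M_0$ for all $y$ slightly to the left of $x$. By Lemma~\ref{lem:park}, for such $y$,
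\[
\Pi(M_e(x))\setminus\Pi(M_e(y))\subseteq\Pi(M_e(x))\setminus\Pi(M_0),
\]
and the set on the right has as many elements as $M_+$. So the number of the sets $Z_j(e)$ that have a maximal arc starting at $x$ is at most the number of pieces starting over $x$. Summing over $x$, we see that the $\ell$ sets $Z_j(e)$ have at most $s+N$ maximal arcs altogether. One of them has at most
\[
\frac{s+m(\ell-1)}{\ell}=m-\frac{m-s}\ell
\]
maximal arcs, and we take it as $Z$.
\end{proof}

\section{Proof of Theorem~\ref{thm3}}\label{s6}

We begin with the lower bound. It comes from repeating an example with separated supports periodically.

\begin{lemma}\label{lem:lower}
Under the assumptions of Theorem~\ref{thm3}, $s(m,\alpha)\ge(m-1)(1-1/q)$.
\end{lemma}

\begin{proof}
Choose integers $t\ge1$ and $c$ with $tp=cq+1$, and let $\tau(x)=tx \bmod 1$. Divide the circle into $2(m-1)$ equal consecutive arcs $G_1,B_1,\dots,G_{m-1},B_{m-1}$, and let $G$ be the union of the arcs $G_i$. For $i<m$, let $\mu_i$ be Lebesgue measure restricted to $\tau^{-1}(B_i)$. Let $\mu_m$ be Lebesgue measure restricted to $\tau^{-1}(G)$.

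Suppose that $Z$ is a union of $s$ arcs, which we may assume to be disjoint, and that $\mu(Z)=\alpha\mu(X)$. Define
\[
u(y)=\#\bigl(Z\cap\tau^{-1}(y)\bigr)-c .
\]
This is an integer-valued step function on the circle, and the sum of its upward jumps is at most $s$. Its mean value over each $B_i$, and also over $G$, equals $t\alpha-c=1/q$. Hence there are points $x_i\in G_i$ and $y_i\in B_i$ with $u(y_i)\ge1$ and $\sum_iu(x_i)\le(m-1)/q$. Between $x_i$ and $y_i$, the upward jumps of $u$ add up to at least $u(y_i)-u(x_i)$. Therefore
\[
s\ge\sum_{i=1}^{m-1}\bigl(u(y_i)-u(x_i)\bigr)\ge(m-1)\Bigl(1-\frac1q\Bigr). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
In view of Lemma~\ref{lem:lower}, only the upper bound remains. We may assume that $\mu(X)\ne0$. Write $q=\ell_1\cdots\ell_n$ as a product of primes. For $j=0,\dots,n$, let $q_j=\ell_1\cdots\ell_j$, let $p_j$ be the remainder of $p$ modulo $q_j$, and let $\alpha_j=p_j/q_j$. Then $\alpha_0=0$ and $\alpha_n=\alpha$. Also $p_j=p_{j-1}+d_jq_{j-1}$ with $d_j\in\{0,\dots,\ell_j-1\}$, and so
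\[
\alpha_j=\frac{d_j+\alpha_{j-1}}{\ell_j}.
\]

We claim that, for each $j$, there is a set $S_j$ with $\mu(S_j)=\alpha_j\mu(X)$ which is a union of $s_j$ disjoint, possibly empty, arcs, where
\[
1\le s_j\le m-\frac{m-1}{q_j}.
\]
For $j=0$, take one empty arc. Given $S_{j-1}$, Lemma~\ref{lem:step} yields a set $S_j$ of the required measure with at most
\[
m-\frac{m-s_{j-1}}{\ell_j}\le m-\frac{m-1}{q_j}
\]
arcs. The right-hand side is at least one, so we may add an empty arc if $S_j$ is empty. This proves the claim. For $j=n$ we obtain
\[
s(m,\alpha)\le m-\frac{m-1}q=(m-1)\Bigl(1-\frac1q\Bigr)+1 .
\]
If $q$ does not divide $m-1$, the only integer satisfying \eqref{eq:arcs} is $m-\lceil(m-1)/q\rceil$.
\end{proof}

Thus, for two parts, the ratio $N(m,w)/m$ tends to $2-2/q$ for weights with denominator $q$ and, by \cite{SW}, to $2$ for irrational weights. For $k\ge3$, Corollary~\ref{cor1} shows that this ratio comes arbitrarily close to its upper bound $2(k-1)$ on open sets of weights. The weights in these sets are very unequal, and we do not know the asymptotic behavior of $N(m,w)$ for a typical fixed vector $w$.

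\end{document}
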